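# Inner Horns, Polytopes, and the Nerve Theorem for Properads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hackney, Robertson, and Yau characterized nerves of properads both by the Segal condition and by unique filling of inner horns. We determine exactly when two such conditions agree. For a general category of shapes and each $0\le n\le\infty$, they agree on presheaves of $n$-types if and only if the posets of inner faces are spheres through dimension $n$, in a precise sense. The criterion holds for all $n$ for properads, wheeled properads, and modular operads, and it fails for non-unital PROPs. In the first three cases we find all sets of horns, inner or outer, that characterize the Segal objects. We also compute the fundamental (wheeled) properad of an arbitrary $\infty$-(wheeled) properad, with no reducedness assumption.

## 1. Introduction

### Three Descriptions of a Properad

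The operations of a properad have several inputs and outputs, and they compose along connected wheel-free graphs. These graphs form a category $\Gamma$. The main theorem of Hackney, Robertson, and Yau [HRY15, §7.3] identifies three classes of presheaves of sets on $\Gamma$:

- the nerves of properads;
- the presheaves satisfying the Segal condition;
- the presheaves with unique fillers for all inner horns.

The agreement of the first two classes belongs to a general theory [CHau, Bu]. The agreement of the last two has been proved for one kind of shape at a time. Here we ask which property of the shapes is responsible for it, whether it survives when sets are replaced by spaces, and which horns are needed.

### The Criterion

We work with *shape categories* (Definition 2.1). These include the categories of cofaces of the usual graphical categories. An object $G$ has a graded poset $P(G)$ of inner faces, whose rank is called the rank of $G$. Let $B_G$ be the order complex of $P(G)$ with its least and greatest elements removed. If $G$ has rank at least $2$, an inner coface $d\colon H\to G$ is a vertex of $B_G$ with link $B_H$. Collapsing the complement of its open star gives a map
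$$c_d\colon B_G\longrightarrow \Sigma B_H .$$

**Theorem A.** *Suppose $R$ is a shape category and $0\le n\le\infty$. The conditions below are equivalent.*

1. *A presheaf of $n$-types on $R$ is Segal if and only if it has unique fillers for all inner horns.*
2. *Every $c_d$ induces an equivalence of $n$-truncations.*
3. *Let $S$ be any set of inner horns containing a horn of each object of positive rank, and let $\mathcal C$ be any $\infty$-category whose mapping spaces are $n$-types. A $\mathcal C$-valued presheaf is Segal if and only if it has unique fillers for $S$.*

*If $R$ is multiplicative, as categories of graphs are, the following may be added.*

4. *Every $P(G)$ is an abstract polytope, and $B_G$ is $\min(n,r-3)$-connected when $G$ has rank $r\ge3$.*

So in the multiplicative case the theorem for sets holds exactly when the posets $P(G)$ are abstract polytopes. The table gives some instances.

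| Structure | $P(G)$ | Condition 1 holds for |
|---|---|---|
| wheeled properads, modular operads | simplices | all $n$ |
| properads | order polytopes | all $n$ |
| diagrams on a face lattice of $S^{m+1}\times S^{m+1}$ | abstract polytopes | exactly $n\le m$ |
| non-unital PROPs | not always polytopes | no $n$ |

### Properads, Wheeled Properads, and Modular Operads

Let $\Gamma_w$ and $\mathbf U$ be the graphical categories for wheeled properads and modular operads, in the versions without the exceptional loop [Ha1, HRY20a]. A graph with a vertex has rank equal to its number of vertices minus one in $\Gamma$, and to its number of internal edges in $\Gamma_w$ and $\mathbf U$.

**Theorem B.** *Suppose $\mathcal A$ is $\Gamma$, $\Gamma_w$, or $\mathbf U$, and $0\le n\le\infty$. Let $S$ be a set of horns, inner or outer. Unique filling for $S$ characterizes the Segal presheaves of $n$-types on $\mathcal A$ if and only if:*

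1. *every graph of positive rank has, up to isomorphism, a horn in $S$; and*
2. *$S$ contains no outer horn of a graph of rank at most $n+2$.*

The horn characterization of [HRY15] is the case where $n=0$ and $S$ consists of all inner horns. The case $n=\infty$ characterizes the Segal $\infty$-properads studied in [CHac, BS], with no restriction on arities.

An $\infty$-properad in the sense of [HRY15] is a presheaf of sets on $\Gamma$ in which every inner horn has some filler. Its fundamental properad is computed in [HRY15, §8.2] when it is reduced, has non-empty inputs, or has non-empty outputs. The wheeled computation [HRY15, §10.3] assumes reducedness. We remove these hypotheses.

**Theorem C.** *Suppose $X$ is a presheaf of sets on $\Gamma$, $\Gamma_w$, or $\mathbf U$ with fillers for all inner horns of rank at most $2$. Its fundamental properad, wheeled properad, or modular operad has colors $X(\uparrow)$ and operations $X(C)/{\sim}$, where $C$ ranges over corollas. The relation $\sim$ is generated by identifying any two composites of the same decorated graph of rank $1$. Composition is computed by any filler.*

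### Earlier Work

For sets, the horn characterization is classical for categories. It is due to Berger for strict $\omega$-categories [Be02], to Moerdijk and Weiss for operads [MW], to Yau for operads with group equivariance [Ya], and to Strumila for modular operads [Str] (see also [BR]). For categories and operads, the version for spaces is in [JT, CM].

Our axioms are modeled on algebraic patterns [CHau] and hypermoment categories [Be22]. The posets $P(G)$ are instances of the partition posets whose homology detects Koszulness [Va]. Polytopes occur in the Koszul duality of graphical structures [KW], where PROPs are known to behave differently [Sto]. The use of connectivity of partition complexes to control truncated Segal objects appears in Barkan's work [Ba].

### Section Summaries

Section 2 introduces shape categories, and Section 3 proves Theorem A. Section 4 treats graphs, proves Theorem B, and gives horns that do work for non-unital PROPs. Section 5 proves Theorem C, and Section 6 records two remaining questions.

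## 2. Shape Categories

This section isolates the structure that we need from a category of cofaces. It then restates the Segal condition in a form suited to induction.

### 2.1. Conventions

Presheaves take values in spaces unless stated otherwise, and (co)limits are homotopy (co)limits. An *$n$-type* is a space with no homotopy above degree $n$. Thus $0$-types are sets and $\infty$-types are arbitrary spaces. An *$n$-equivalence* is a map inverted by the truncation $\tau_{\le n}$. Suspension is unreduced, and $S^{-1}=\varnothing$.

A *sieve* on an object $G$ of $R$ is a subpresheaf $U$ of the representable $R[G]$. Put $X(U)=\operatorname{Map}(U,X)$. We say that $X$ is *$U$-local*, or *has unique fillers for $U$*, if $X(G)\to X(U)$ is an equivalence. A $\mathcal C$-valued presheaf is called local, or Segal, if all the presheaves $\operatorname{Map}(c,X(-))$ are.

### 2.2. Definition and Examples

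**Definition 2.1.** A **shape category** is a small category $R$ with the structure and properties (S1)–(S4).

- **(S1)** Objects have degrees in $\mathbb N$. Isomorphisms preserve degree, and all other maps raise it.
- **(S2)** There is an orthogonal factorization system, which factors each map as an **active** map followed by an **inert** one. If $g$ and $gf$ are active, so is $f$.
- **(S3)** The category of active maps to $G$ is equivalent to a finite graded poset $P(G)$ with a least element $\hat0$. Its greatest element $\hat1$ is the identity.

The **rank** of $G$ is that of $P(G)$, and objects of rank $0$ are **elementary**. A presheaf $X$ is **Segal** if each $X(G)$ is the limit of the $X(E)$ over the inert maps $E\to G$ with $E$ elementary.

- **(S4)** Each $R[G]$ is a subpresheaf of a Segal presheaf of sets $W$, in such a way that the active maps to $G$ form a summand of the restriction of $W$ to the active subcategory $R^{\rm act}$.

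We call $R$ **multiplicative** if every upper interval of every $P(G)$ is a product of posets of the form $P(K)$.

In examples, $W$ is the nerve of the free algebra on $G$. Note that $P(H)\cong[\hat0,h]$ for an active map $h\colon H\to G$.

**Example 2.2.** Suppose $\mathcal O$ is a colored operad in sets with no nullary operations. Assume that it is graded by a weight, has finitely many operations of each weight, has only identities in weight $0$, and is generated in weight $1$. Assume also that it is *basic* [Va], meaning that $q\mapsto q(b_1,\dots,b_m)$ is injective for fixed $b_j$.

Let $R$ be its twisted arrow category [Bu]. The objects are the operations, with inputs indexed by finite sets, and a map $q\to p$ is a factorization $p=a\circ_i q(b_1,\dots,b_m)$. It is active if $a$ is an identity, and inert if all the $b_j$ are.

The weight gives (S1) and the last clause of (S2). The category of active maps to $p$ is a preorder because $\mathcal O$ is basic, and it is graded by weight because $\mathcal O$ is generated in weight $1$. The interval above $p=q(b_1,\dots,b_m)$ is $\prod P(b_j)$.

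For (S4), let $W(q)$ be the set of labelings of the inputs of $q$ by elements of the free $\mathcal O$-algebra on the inputs of $p$. A map $q\to p$ is determined by the labeling $(b_j)$. The active maps are exactly the labelings whose composite is $p$ applied to the generators, and this condition is invariant under active maps. So $R$ is a multiplicative shape category.

### 2.3. Boundaries and Horns

The **boundary** $\partial G\subset R[G]$ consists of the non-invertible maps. The **outer boundary** $\partial^{\rm out}G$ consists of the non-active maps. It is a sieve: if an active map factors through an inert map $i$, then $i$ has a section by orthogonality, so $i$ is invertible by (S1).

By (S2), sieves $U\supset\partial^{\rm out}G$ correspond to lower sets $U^{\rm act}\subset P(G)$. An **inner coface** $d\colon H\to G$ is a coatom of $P(G)$. The **inner horn** $\Lambda^d[G]$ is the sieve corresponding to $P(G)\setminus\{d,\hat1\}$. In rank $1$ it equals $\partial^{\rm out}G$.

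Write $\bar P(G)=P(G)\setminus\{\hat0,\hat1\}$ and $B_G=|\bar P(G)|$. In rank at least $2$, let $Q_d=|\bar P(G)\setminus\{d\}|$. Then $B_G$ is obtained from $Q_d$ by attaching a cone on $B_H$. The **collapse map** is the map to the cofiber,
$$c_d\colon B_G\longrightarrow B_G/Q_d\simeq\Sigma B_H .$$

**Lemma 2.3.** *A presheaf is Segal if and only if it is $\partial^{\rm out}G$-local for every non-elementary $G$.*

*Proof.* Taking inert parts shows that the non-invertible inert maps to $G$ form a reflective subcategory of $\partial^{\rm out}G$. Hence $X(\partial^{\rm out}G)$ is the limit over those maps. Both conditions therefore depend only on the restriction of $X$ to inert maps.

On the inert subcategory, let $X'$ be the right Kan extension of the restriction of $X$ to elementary objects. The Segal condition says that $X\to X'$ is an equivalence. The presheaf $X'$ satisfies the boundary condition at each non-elementary $G$, since no map from an elementary object to $G$ is invertible. This proves one direction.

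Conversely, $X\to X'$ is an equivalence on elementary objects. If $X$ also satisfies the boundary condition, induction on degree shows that it is an equivalence everywhere. ∎

We say that $X$ is **Segal below $G$** if it is $\partial^{\rm out}H$-local for all non-elementary $H$ of smaller degree than $G$.

**Remark 2.4** (Degeneracies). Suppose $R$ is the right class of an orthogonal factorization system on a category $\mathcal A$. A sieve $U$ in $R$ generates a sieve in $\mathcal A$, consisting of the maps whose $R$-part lies in $U$. Since $U$ is reflective in this sieve, the two limits agree. Thus a presheaf on $\mathcal A$ is local, or Segal, exactly when its restriction to $R$ is. We use the same notation for both sieves.

## 3. Characterization of the Inner Horn Property

Here we prove Theorem A.

### 3.1. Motivation

An associative product of three elements has two bracketings. An inner horn contains one of them, and its filler forces the other to have the same value.

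A commutative product of three elements has three bracketings. An inner horn now contains two of them. If their values differ, there is no horn to fill, and associativity is not forced. In general the obstruction is a map out of $B_G$, and a horn is a null-homotopy of its restriction to $Q_d$.

### 3.2. Horns as Null-Homotopies

For a map $\varphi\colon A\to T$, let $N(\varphi)$ be the fiber over $\varphi$ of the inclusion of constant maps $T\to\operatorname{Map}(A,T)$. If $\varphi$ is constant, then $N(\varphi)\simeq\operatorname{Map}_*(\Sigma A,T)$.

Let $Q$ be a poset, and adjoin a least element $\hat0$. A presheaf $F$ on $\{\hat0\}\cup Q$ that is contractible on $Q$ amounts to a space $T=F(\hat0)$ and a map $\varphi\colon|Q|\to T$. Its limit is
$$\lim\nolimits_Q F\times_{\operatorname{Map}(|Q|,T)}T\simeq N(\varphi).\tag{3.1}$$

For $\varphi\colon B_G\to T$, the space $N(\varphi|Q_d)$ is the fiber over $\varphi$ of $\operatorname{Map}(B_G/Q_d,T)\to\operatorname{Map}(B_G,T)$. We therefore have the following.

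> $(*)$ The map $c_d$ is an $n$-equivalence if and only if $N(\varphi|Q_d)$ is contractible for every map $\varphi$ from $B_G$ to an $n$-type.

**Lemma 3.1.** *For a sieve $U\supset\partial^{\rm out}G$, the square*
$$\begin{array}{ccc}
\operatorname{colim}_h\partial^{\rm out}H&\longrightarrow&\partial^{\rm out}G\\
\downarrow&&\downarrow\\
\operatorname{colim}_hR[H]&\longrightarrow&U
\end{array}$$
*is a pushout, where $h\colon H\to G$ ranges over $U^{\rm act}$.*

*Proof.* Evaluate at $K$. By (S2), the splitting $R(K,H)=\partial^{\rm out}H(K)\sqcup R^{\rm act}(K,H)$ is natural in $h$. It remains to identify $\operatorname{colim}_hR^{\rm act}(K,H)$ with the set of active maps $f\colon K\to G$ in $U$. Its fiber over $f$ is the nerve of $\{h\in U^{\rm act}:h\ge f\}$. This poset has a least element, so its nerve is contractible. ∎

**Lemma 3.2.** *Suppose $G$ has positive rank and $X$ is a presheaf of $n$-types that is Segal below $G$. Each $x\in X(\partial^{\rm out}G)$ determines an $n$-type $T$ and a map $\varphi\colon B_G\to T$ with the following property. If $U^{\rm act}=\{\hat0\}\cup Q$ with $Q\subset\bar P(G)$, then the fiber of $X(U)\to X(\partial^{\rm out}G)$ over $x$ is $N(\varphi|_{|Q|})$.*

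*Proof.* For active $h\colon H\to G$, let $F(h)$ be the fiber of $X(H)\to X(\partial^{\rm out}H)$ over $h^*x$. By Lemma 3.1, the required fiber is the limit of $F$ over $U^{\rm act}$. By hypothesis $F$ is contractible on $\bar P(G)$, so (3.1) applies with $T=F(\hat0)$. ∎

**Lemma 3.3.** *In Theorem A, $2\Rightarrow3\Rightarrow1$.*

*Proof.* Condition 1 is a special case of condition 3. To prove 3, it suffices to treat presheaves of $n$-types. Suppose $X$ is Segal below $G$. Then
$$X(\Lambda^d[G])\to X(\partial^{\rm out}G)$$
is an equivalence for each inner coface $d$. In rank $1$ it is the identity, and in higher rank we use Lemma 3.2 and $(*)$. So locality for any one inner horn of $G$ is equivalent to locality for $\partial^{\rm out}G$. Induction on degree and Lemma 2.3 finish the proof. ∎

### 3.3. Test Presheaves

For the converse we must realize prescribed obstructions. Fix $G$, and choose $W$ as in (S4).

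**Lemma 3.4.** *For each presheaf $Y$ of $n$-types on $P(G)$, there is a presheaf $X$ of $n$-types on $R$ with the following properties. Let $U\supset\partial^{\rm out}K$ be a sieve for which $W$ is local. For active $k\colon K\to G$, consider*
$$\alpha_k\colon Y(k)\longrightarrow\lim_{h\in U^{\rm act}}Y(kh).$$

1. *If every $\alpha_k$ is an equivalence, then $X$ is $U$-local.*
2. *If $K=G$ and $X$ is $U$-local, then $\alpha_{\rm id}$ is an equivalence.*

*Proof.* Let $\rho$ denote restriction to $R^{\rm act}$, so that $\rho W=R^{\rm act}[G]\sqcup W'$. Regard $Y$ as a presheaf over $R^{\rm act}[G]$, and put $\hat Y=Y\sqcup W'$ over $\rho W$.

The functor $\rho$, from presheaves over $W$ to presheaves over $\rho W$, has a right adjoint. Let $X$ be its value on $\hat Y$. The fibers of $X(U)\to W(U)$ are the spaces $\operatorname{Map}_{/\rho W}(\rho U,\hat Y)$. Taking $U$ representable shows that $X$ consists of $n$-types.

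Fix $y\in W(K)\cong W(U)$. The presheaf $\rho U$ is the disjoint union of $\rho\partial^{\rm out}K$ and its active part, and likewise for $\rho R[K]$. On fibers over $y$, the map $X(K)\to X(U)$ is therefore the product of two maps. The first is the identity of
$$M_y=\operatorname{Map}_{/\rho W}(\rho\partial^{\rm out}K,\hat Y).$$
The second is $\alpha_k$ if $y$ is an active map $k$, and is a map between contractible spaces if $y\in W'$. This proves the first assertion.

For $y={\rm id}_G$, the presheaf $\rho\partial^{\rm out}G$ lands in $W'$. So $M_y$ is contractible, which proves the second. ∎

### 3.4. The Inner Horn Property Implies the Criterion

**Lemma 3.5.** *In Theorem A, $1\Rightarrow2$.*

*Proof.* Let $G$ have rank $r\ge2$, and assume the conclusion in smaller ranks. Since $\Sigma$ preserves $n$-equivalences, induction gives
$$\tau_{\le n}\Sigma B_H\simeq\tau_{\le n}S^{r-2}$$
for every inner coface $H\to G$. By condition 1, $W$ is local for all inner horns. So Lemma 3.4 applies both to inner horns and to outer boundaries of non-elementary objects.

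*Step 1: each $\Sigma Q_d$ is $n$-connected.* Given a pointed $n$-type $T$, put $Y(\hat0)=T$ and let all other values of $Y$ be the base point. The presheaf $X$ of Lemma 3.4 is Segal by Lemma 2.3. It is therefore $\Lambda^d[G]$-local. By Lemma 3.4(2) and (3.1), $\operatorname{Map}_*(\Sigma Q_d,T)$ is contractible. This holds for all $T$, which proves the claim.

It follows that, for any map $\varphi$ from $B_G$ to an $n$-type, $N(\varphi|Q_d)$ is empty or contractible. Indeed, if it is non-empty, then $\varphi|Q_d$ is homotopic to a constant map.

*Step 2: some $c_d$ is an $n$-equivalence.* Let $\varphi_0\colon B_G\to\tau_{\le n}B_G$ be the canonical map. Suppose that $N(\varphi_0|Q_d)$ is empty for every $d$. Use $\varphi_0$ to define $Y$ on $P(G)\setminus\{\hat1\}$, and set $Y(\hat1)=\varnothing$.

Consider $\alpha_k$ for an inner horn of $K$. If $K$ has rank less than $r$, both sides are contractible. This is immediate in rank $1$, and follows from induction and $(*)$ otherwise. If $K$ has rank $r$, both sides are empty. So the associated $X$ is local for all inner horns, and hence is Segal. Lemma 3.4(2), applied to $\partial^{\rm out}G$, now says that $Y(\hat1)$ is contractible. This is a contradiction.

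Thus $N(\varphi_0|Q_d)\ne\varnothing$ for some $d$. Every map $\varphi$ from $B_G$ to an $n$-type factors through $\varphi_0$. So $N(\varphi|Q_d)$ is always non-empty, and it is contractible by Step 1. By $(*)$, this $c_d$ is an $n$-equivalence. In particular,
$$\tau_{\le n}B_G\simeq\tau_{\le n}S^{r-2}.\tag{3.2}$$

*Step 3: every $c_d$ is an $n$-equivalence.* By (3.2), we may regard $\tau_{\le n}c_d$ as a self-map of $\tau_{\le n}S^{r-2}$. If $n<r-2$, that space is contractible.

Suppose $n\ge r-2$. The cofiber $\Sigma Q_d$ of $c_d$ is $n$-connected, so $c_d$ is surjective on $\tilde H_{r-2}\cong\mathbb Z$. For $r=2$, the self-map is therefore a bijection of a two-point set. For $r>2$, the Hurewicz theorem shows that it is the truncation of a map of spheres of degree $\pm1$. ∎

### 3.5. Abstract Polytopes

A finite graded poset with least and greatest elements is an **abstract polytope** if every interval of rank $2$ has exactly two interior elements, and every interval of greater rank has connected interior. Equivalently, it satisfies the first condition and is strongly flag-connected [MS, §2A].

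In particular, the order complex of its interior is a pseudomanifold. Each simplex of codimension one lies in exactly two top simplices, and any two top simplices are joined by a sequence of adjacent ones.

**Lemma 3.6.** *If $R$ is multiplicative, conditions 2 and 4 of Theorem A are equivalent.*

*Proof.* Assume 2. By induction we have (3.2). This gives the stated connectivity, and shows that $B_G$ has two points in rank $2$ and is connected in higher rank.

Every interval of $P(G)$ is an upper interval of some $P(H)$. So it is either some $P(K)$ or a product of two posets of positive rank. Such a product has two interior elements if its rank is $2$. In higher rank, its atoms $(a,\hat0)$ and $(\hat0,b)$ lie below the interior element $(a,b)$, so its interior is connected. This proves 4.

Assume 4, and let $d\colon H\to G$ be an inner coface with $G$ of rank $r\ge2$. For $r=2$, the map $c_d$ is a bijection. If $n\le r-3$, both $B_G$ and $\Sigma B_H$ are $n$-connected.

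Suppose finally that $r\ge3$ and $n\ge r-2$. Both spaces are $(r-3)$-connected of dimension $r-2$, so they are wedges of $(r-2)$-spheres. On a pseudomanifold, a top cycle over a field is determined by its coefficient on any one top simplex. Moreover, the sum of all top simplices is a cycle modulo $2$. Hence each wedge consists of a single sphere.

Since $Q_d$ omits a top simplex of $B_G$, it carries no non-zero top cycle. So $c_d$ is injective on top homology over every field. It therefore has degree $\pm1$. ∎

Lemmas 3.3, 3.5, and 3.6 together prove Theorem A.

**Remark 3.7.** For sets, multiplicativity is not needed to make the criterion explicit. Condition 2 says that every object of rank $2$ has exactly two inner cofaces, and that $B_G$ is connected in higher rank. The first requirement is an inner case of the codimension $2$ property of [HRY15, §6.2], including its uniqueness clause. That case is thus a necessary condition for the horn characterization.

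**Example 3.8.** The conditions for different $n$ are all different. Take a PL triangulation of $S^{m+1}\times S^{m+1}$, where $m\ge0$, and adjoin least and greatest elements to its face poset. Regard the result as a colored operad with only unary operations, and apply Example 2.2.

The posets $P(G)$ are the opposites of its intervals, and they are abstract polytopes. The spaces $B_G$ are spheres, except for one copy of $S^{m+1}\times S^{m+1}$ in rank $2m+4$. Condition 4 holds exactly when $n\le m$.

## 4. Graphical Categories

We now apply the criterion to graphs and determine which horns are needed. Throughout, $\mathcal A$ is $\Gamma$, $\Gamma_w$, or $\mathbf U$. An *algebra* is correspondingly a properad, wheeled properad, or modular operad.

### 4.1. Inner Faces of a Graph

We use the following known facts. For $\Gamma$ see [HRY15, §§6.3, 6.4, 7.2, 7.3] and [Ko, CHac]. For $\mathbf U$ see [HRY20a, HRY20b], and for $\Gamma_w$ see [Ha1, Ha2].

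- Each map factors, uniquely up to unique isomorphism, as a composite of codegeneracies followed by a map in the subcategory $R=\mathcal A^+$ generated by cofaces and isomorphisms.
- Each map $H\to G$ factors, in the same unique way, as an active map $H\to H(\{H_v\})$ given by graph substitution, followed by an inert inclusion of a subgraph. The map lies in $R$ exactly when every $H_v$ has a vertex. Inert maps are composites of outer cofaces and isomorphisms. In $\Gamma_w$ and $\mathbf U$, passing to a subgraph may cut internal edges.
- The nerve identifies the category of algebras with the category of Segal presheaves of sets on $\mathcal A$.

A subgraph has no non-trivial automorphism over $G$, because its vertices and the half-edges at them inject into those of $G$.

**Lemma 4.1.** *The category $R$ is a multiplicative shape category. If $G$ has rank $r\ge1$, then $P(G)$ is the face lattice of a convex polytope of dimension $r-1$.*

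*Proof.* For (S1), count vertices plus internal edges. A map is active when its image contains all vertices and all internal edges, the latter uncut. If $f$ omits one of these and $g$ is active, then $gf$ also omits one. This gives (S2).

In $\Gamma_w$ and $\mathbf U$, an active map to $G$ is specified by an arbitrary set of internal edges to be contracted. So $P(G)$ is a Boolean lattice.

In $\Gamma$, it is specified by a partition of the vertex set $V$ into connected blocks with wheel-free quotient. Following the description of order polytopes in [Sta, Ga], consider the cone
$$\{x\in\mathbb R^V: x_u\le x_v\text{ for every edge }u\to v\}\big/\mathbb R\cdot(1,\dots,1).$$
It is pointed because $G$ is connected, and it has dimension $|V|-1$ because $G$ is wheel-free.

For a point $x$ of the cone, take as blocks the components of the graph formed by the edges with $x_u=x_v$. The function $x$ increases strictly along edges between blocks, so the quotient is wheel-free. Conversely, each such partition arises by choosing a strictly increasing function on its quotient. Larger faces correspond to finer partitions. So $P(G)$ is the face lattice of the cone, and hence of a cross-section. This proves (S3) and the last assertion.

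The interval above $G=H(\{H_v\})$ is $\prod_vP(H_v)$, so $R$ is multiplicative.

For (S4), let $F(G)$ be the free algebra generated by the edges and vertices of $G$. Its operations are graphs decorated by those of $G$. Let $W(K)$ consist of the elements of its nerve in which every vertex of $K$ is labeled by a graph with a vertex. This is a Segal presheaf on $R$ containing $R[G]$. The active maps are exactly the labelings whose substitution gives $G$ with its tautological decoration. Restriction along an active map does not change the result of substitution, so these form a summand. ∎

Consequently $B_G\cong S^{r-2}$, and the conditions of Theorem A hold for $n=\infty$. By Remark 2.4, conditions 1 and 3 also hold for presheaves on $\mathcal A$.

### 4.2. Sufficient Sets of Horns

For any coface $d\colon H\to G$, let $\Lambda^d[G]$ be $\partial G$ with the maps isomorphic to $d$ removed. For inner $d$, this is the usual union of the other faces. Indeed, a non-active map factors through an outer coface, and a proper face of a facet of a polytope lies in another facet.

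For outer $d$ in $\Gamma$, it is that union by the codimension $2$ property [HRY15, §6.2]. For outer $d$ in $\Gamma_w$ and $\mathbf U$, we take it as the definition.

**Lemma 4.2.** *Conditions 1 and 2 of Theorem B are sufficient.*

*Proof.* Suppose $X$ is a presheaf of $n$-types that is Segal below $G$. By induction and Lemma 2.3, it is enough to show that locality for any permitted horn of $G$ is equivalent to locality for $\partial^{\rm out}G$. For inner horns, this was done in Lemma 3.3.

Let $d\colon H\to G$ be outer, where $G$ has rank $r\ge n+3$. Then $H$ has rank $r-1$. The composite
$$X(H)\to X(\partial H)\to X(\partial^{\rm out}H)$$
is an equivalence, so the second map has non-empty fibers. By Lemma 3.2, they have the form $\Omega^{r-2}T$ for an $n$-type $T$, and hence are contractible. Therefore $X(H)\simeq X(\partial H)$.

Since $\partial G=\Lambda^d[G]\sqcup_{\partial H}R[H]$, we obtain $X(\partial G)\simeq X(\Lambda^d[G])$. Also, $B_G\cong S^{r-2}$ is $n$-connected, so Lemma 3.2 gives $X(\partial G)\simeq X(\partial^{\rm out}G)$. ∎

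### 4.3. Necessity

Assume now that $S$ characterizes the Segal presheaves of $n$-types on $\mathcal A$.

**Lemma 4.3.** *The set $S$ contains no outer horn of rank $r\le n+2$.*

*Proof.* For a pointed Kan complex $T$, define a one-colored simplicial algebra as follows. Each profile has operations $T$, with trivial symmetric actions, and an identity is adjoined. Every graph of positive rank with labels in $T$ composes to the base point. A contracted identity is also the base point. The nerve $X$ of this algebra is Segal.

Let $d\colon H\to G$ be outer. If $r\le1$, take $T$ to have two points. The horn omits a vertex of $G$, and changing its label within $T$ does not change the horn. Fillers are therefore not unique.

If $2\le r\le n+2$, take $T=K(\mathbb Z/2,r-2)$. On $R$, let $Z(K)=T^{V(K)}$ be the union of the components of $X(K)$ with no identity labels. Let $Y$ be the presheaf on $R^{\rm act}$ that equals $T$ on corollas and the base point elsewhere.

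The restriction of $R[K]$ to active maps is the disjoint union of the $R^{\rm act}[J]$ over the subgraphs $J$ of $K$. It follows that $Z$ is the right Kan extension of $Y$. So for a sieve $U$ on $G$,
$$Z(U)\simeq\prod_{J\subset G}\ \lim_{P(J)\cap U}Y .$$
For $U=\Lambda^d[G]$, only the top elements of $P(G)$ and $P(H)$ are missing. By (3.1),
$$Z(\Lambda^d[G])\simeq Z(G)\times\Omega^{r-1}T\times\Omega^{r-2}T,$$
and $Z(G)$ maps in at the base points of the last two factors. The last factor has two components, so some horn has no filler in $Z$. It has none in $X$ either, since all vertices of $G$ lie in the horn. ∎

**Lemma 4.4.** *Every graph $G$ of positive rank has a horn in $S$, up to isomorphism.*

*Proof.* Suppose $G$ has none. Let $M$ be the nerve of $F(G)$, and let $w\in M(G)$ be the tautological element. Define a subpresheaf by
$$X(K)=\{y\in M(K): f^*y\ne w\text{ for every }f\colon G\to K\}.$$
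If $f^*y=w$, then $f$ lies in $R$, since $w$ has no identity labels. So the restrictions of $w$ to edges and vertices lie in $X$, while $w$ does not. Thus $X$ is not Segal. We obtain a contradiction by showing that $X$ is $S$-local.

Take a horn $\Lambda^d[K]\to X$ from $S$, so that $K\not\cong G$. It has a unique filler $y$ in the Segal presheaf $M$. Suppose $f^*y=w$. The map $f$ is neither invertible nor in the horn, so we may assume that $f=d$.

We claim that $K$ has at least two vertices and that one of them, say $t$, is labeled by an identity.

- If $d$ is inner, a generator of $F(G)$ is a composite along a graph of rank $1$. A generator has one vertex and no internal edges. So this graph has two vertices, and one label is an identity.
- If $d$ is outer, it cannot join two legs of $G$, since their colors under $w$ do not match. So it attaches a vertex $t$ along a leg $e$ of $G$. No generator can be glued to $e$ from the outside, so the label of $t$ is an identity.

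Hence $y=s^*y'$, where $s$ is the codegeneracy removing $t$. It has two sections that are non-isomorphic cofaces of $K$. They absorb $t$ along one or the other of its edges, deleting $t$ if that edge is a leg. One of these sections lies in the horn, so $y'$ lies in $X$. But $w=(sd)^*y'$, a contradiction. Therefore $y$ lies in $X$. ∎

Theorem B follows from Lemmas 4.2, 4.3, and 4.4.

### 4.4. Non-Unital PROPs

For $H$ with a vertex, a map $H\to G$ in $\Gamma^+$ is an isomorphism $H\cong K/\pi$. Here $K$ is a connected subgraph containing every directed path between its vertices, and $\pi$ is a partition of its vertices into connected blocks with wheel-free quotient.

Now drop all connectivity requirements. The objects become $\uparrow$ and the non-empty wheel-free graphs without exceptional edges. We call the Segal sets on the resulting category *non-unital PROPs*.

This is a shape category. Axioms (S1), (S2), and (S4) are checked as in Lemma 4.1. The poset $P(G)$ consists of the partitions whose blocks admit a linear order compatible with the edges. Given a refinement, order its blocks so that the coarser blocks are intervals, and merge consecutive blocks one at a time. This shows that $P(G)$ is graded. It is also a lattice, since the common refinement of two such partitions can be ordered lexicographically.

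A graph with three vertices and no internal edges has rank $2$ and three inner cofaces. By Remark 3.7, the inner horn characterization fails, even for sets. The following modification repairs it.

**Proposition 4.5.** *Suppose $R$ is a shape category in which every $P(G)$ is a lattice. For an atom $\sigma\in P(G)$, let $\Lambda_\sigma[G]\supset\partial^{\rm out}G$ be the sieve with active part $\{h:h\vee\sigma\ne\hat1\}$. Choose an atom for each $G$ of positive rank. A presheaf with values in any $\infty$-category is Segal if and only if it has unique fillers for the chosen $\Lambda_\sigma[G]$.*

*Proof.* In rank $1$ the sieve is $\partial^{\rm out}G$. In higher rank, the inequalities $h\le h\vee\sigma\ge\sigma$ contract its active part with $\hat0$ removed. Apply Lemma 3.2 and the induction of Lemma 3.3. ∎

When $P(G)$ is Boolean, these sieves are the ordinary inner horns.

## 5. Fundamental Properads Without Reducedness

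The **fundamental algebra** $LX$ of a presheaf of sets on $\mathcal A$ is its image under the left adjoint of the nerve. To compute it, we first reduce to small graphs.

### 5.1. Reduction to Small Graphs

Let $\mathcal A_{\le m}$ be the full subcategory of graphs of rank at most $m$.

**Lemma 5.1.** *For finite $n$, restriction is an equivalence from Segal presheaves of $n$-types on $\mathcal A$ to those on $\mathcal A_{\le n+2}$. Its inverse is right Kan extension.*

*Proof.* Let $G$ have rank greater than $n+2$. Codegeneracies do not raise rank, so $\partial G\to\mathcal A[G]$ is an isomorphism on $\mathcal A_{\le n+2}$. Right Kan extensions are therefore $\partial G$-local. By induction on degree, any presheaf local for all these $\partial G$ agrees with the right Kan extension of its restriction.

For such $G$, the sphere $B_G$ is $n$-connected. If $X$ is Segal below $G$, Lemma 3.2 gives $X(\partial G)\simeq X(\partial^{\rm out}G)$. By induction, a presheaf with Segal restriction is Segal exactly when it is a right Kan extension. ∎

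### 5.2. Composites

For the rest of this section, $X$ satisfies the hypothesis of Theorem C. A **decoration** of $K$ is a compatible family of elements of $X$ on its edges and vertices. The **composite** of $x\in X(K)$ is its restriction along an active map in $R$ from a corolla. We use the same such map whenever we compare composites.

For a corolla $C$ and $a,a'\in X(C)$, write $a\approx a'$ if they are the composites of two elements of some $X(H)$ with the same decoration, where $H$ has rank $1$. Let $\sim$ be the equivalence relation generated by $\approx$. It preserves the colors of legs and is invariant under isomorphisms of corollas.

For $x,y\in X(K)$, write $x\equiv y$ if they have equal edge colors and $\sim$-related vertex labels.

A graph $G$ of rank $2$ has exactly two inner cofaces $d\colon K\to G$ and $d'\colon K'\to G$. Write $G=K(H)=K'(H')$, where $H$ and $H'$ are its two subgraphs of rank $1$. By Lemma 3.1, a horn $\Lambda^{d'}[G]\to X$ consists of:

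- a decoration of $G$;
- elements $\theta\in X(H)$ and $\eta\in X(H')$ with the induced decorations;
- an element $x\in X(K)$ whose decoration is obtained by replacing $H$ with the composite of $\theta$.

We denote this horn by $(\theta,\eta,x)$. In particular, every decoration of a graph of rank at most $2$ comes from an element of $X$. In rank $1$ this is horn filling. In rank $2$ we choose $\theta$, $\eta$, and $x$ in turn, and then fill.

**Lemma 5.2.** *Suppose $K$ has a vertex and rank at most $2$. If $x\equiv y$ in $X(K)$, their composites are $\sim$-related.*

*Proof.* Rank $0$ is immediate. Suppose $K$ has rank $1$. Every decoration comes from an element, and two elements with the same decoration have related composites. So we may assume that $x$ and $y$ differ at just one vertex $v$, with labels $a\approx a'$. Let $\theta,\theta'\in X(H)$ witness this relation.

Substitute $H$ at $v$ to form $G=K(H)=K'(H')$. The pairs $(\theta,x)$ and $(\theta',y)$ give the same decoration of $G$. Choose $\eta\in X(H')$ with the induced decoration. Fill the horns $(\theta,\eta,x)$ and $(\theta',\eta,y)$ by elements $z$ and $z'$.

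The restrictions of $z$ and $z'$ to $K'$ have the same decoration, since it depends only on $\eta$ and the decoration of $G$. Their composites are therefore $\approx$-related. These composites are those of $z$ and $z'$, and hence those of $x$ and $y$.

If $K$ has rank $2$, restrict along an inner coface. The rank $1$ case, applied to the contracted subgraph, shows that the restrictions are $\equiv$-related. Apply the rank $1$ case once more. ∎

*Proof of Theorem C.* We first check that $\equiv$ is preserved by every map of $\mathcal A_{\le2}$. It suffices to consider maps with elementary source. Such a map either factors through an edge, or is an active map in $R$ from a corolla followed by an inert map. The first case is immediate, and the second is Lemma 5.2.

So $\bar X=X/{\equiv}$ is a presheaf on $\mathcal A_{\le2}$. Its Segal maps are injective by the definition of $\equiv$. They are surjective because representatives of vertex labels can be chosen independently, and every decoration comes from an element.

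Any map from $X$ to a Segal presheaf of sets identifies $\approx$-related elements. It therefore identifies $\equiv$-related elements, and its restriction factors uniquely through $\bar X$. By Lemma 5.1, maps from $X$ to a Segal presheaf of sets correspond to maps between their restrictions to $\mathcal A_{\le2}$. Hence the Segal extension of $\bar X$ is the nerve of $LX$. ∎

### 5.3. Comparison with Homotopy

Let $X$ be an $\infty$-properad or $\infty$-wheeled properad, and let $C$ be a corolla with a leg. Form $K$ by grafting a vertex $t$, with one input and one output, onto that leg. A *homotopy* from $a$ to $a'$ is an element of $X(K)$ with vertex labels $a$ and an identity, and with composite $a'$. Homotopy is an equivalence relation [HRY15, §§8.1, 10.3].

**Proposition 5.3.** *On corollas with a leg, $\sim$ is the homotopy relation.*

*Proof.* The degenerate element on $a$ is a homotopy from $a$ to itself. Comparing it with a homotopy from $a$ to $a'$ gives $a\approx a'$.

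The converse is the argument of [HRY15, §8.2]. Let $\theta,\theta'\in X(H)$ witness $a\approx a'$, and form $G=K(H)=K'(H')$. Here $H'$ consists of $t$ and its neighbor $u$, and $K'\cong H$. Put $\theta$ on $H$, the degenerate element on the label of $u$ on $H'$, and $\theta'$ on $K'$. This is an inner horn. The $K$-face of a filler is a homotopy from $a$ to $a'$. ∎

Theorem C thus recovers the descriptions in [HRY15] under their hypotheses. On the isolated vertex $\bullet$, however, homotopy is defined there to be equality, and $\sim$ can be much larger.

**Example 5.4.** Define a presheaf on $\Gamma$ by $X(G)=\mathbb Z$ if $G$ has a leg or $G=\bullet$, and by
$$X(G)=\{(i,j)\in\mathbb Z^2: j-i\in\{0,1\}\}$$
otherwise. Restriction of a pair to a graph with a leg gives $i$, and restriction to $\bullet$ gives $j$. All other structure maps are identities.

An inner horn of $G$ determines a single $i$, since $G$ is connected. If $G$ has no legs and has rank at least $2$, the horn also determines a single $j$ with $j-i\in\{0,1\}$. If $G$ has no legs and has rank $1$, either value of $j$ may be chosen. So $X$ is an $\infty$-properad.

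On $X(\bullet)=\mathbb Z$, we have $j\approx j'$ exactly when $|j-j'|\le1$. Thus $LX$ has one operation with empty profile, although there are infinitely many homotopy classes. There is also no bound on the number of steps needed to generate $\sim$.

## 6. What's Next?

The converse part of Theorem A is proved for categories of cofaces. Its positive part extends to categories with degeneracies by Remark 2.4, and the counterexamples for Theorem B do have degeneracies. We have not found general axioms on degeneracies under which the converse part of Theorem A extends as well.

Theorem B concerns unique fillers. We do not determine which sets of inner horns suffice to define $\infty$-properads when only the existence of fillers is required.

## References

[Ba] S. Barkan, *Arity approximation of ∞-operads*, arXiv:2207.07200.

[BS] S. Barkan and J. Steinebrunner, *The equifibered approach to ∞-properads*, arXiv:2211.02576.

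[Be02] C. Berger, *A cellular nerve for higher categories*, Adv. Math. 169 (2002).

[Be22] C. Berger, *Moment categories and operads*, Theory Appl. Categ. 38 (2022).

[BR] O. Borghi and M. Robertson, *Lecture notes on modular infinity operads and Grothendieck–Teichmüller theory*, arXiv:2210.13640.

[Bu] S. Burkin, *Twisted arrow categories, operads and Segal conditions*, arXiv:2105.11613.

[CHac] H. Chu and P. Hackney, *On rectification and enrichment of infinity properads*, arXiv:2007.00634.

[CHau] H. Chu and R. Haugseng, *Homotopy-coherent algebra via Segal conditions*, arXiv:1907.03977.

[CM] D.-C. Cisinski and I. Moerdijk, *Dendroidal Segal spaces and ∞-operads*, J. Topol. 6 (2013).

[Ga] P. Galashin, *P-associahedra*, Selecta Math. 30 (2024).

[Ha1] P. Hackney, *Categories of graphs for operadic structures*, arXiv:2109.06231.

[Ha2] P. Hackney, *Segal conditions for generalized operads*, arXiv:2208.13852.

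[HRY15] P. Hackney, M. Robertson, and D. Yau, *Infinity Properads and Infinity Wheeled Properads*, Lecture Notes in Math. 2147, Springer, 2015; arXiv:1410.6716.

[HRY20a] P. Hackney, M. Robertson, and D. Yau, *A graphical category for higher modular operads*, Adv. Math. 365 (2020).

[HRY20b] P. Hackney, M. Robertson, and D. Yau, *Modular operads and the nerve theorem*, Adv. Math. 370 (2020).

[JT] A. Joyal and M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).

[KW] R. Kaufmann and B. Ward, *Koszul Feynman categories*, Proc. Amer. Math. Soc. 151 (2023).

[Ko] J. Kock, *Graphs, hypergraphs, and properads*, Collect. Math. 67 (2016).

[MS] P. McMullen and E. Schulte, *Abstract Regular Polytopes*, Cambridge University Press, 2002.

[MW] I. Moerdijk and I. Weiss, *On inner Kan complexes in the category of dendroidal sets*, Adv. Math. 221 (2009).

[Sta] R. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986).

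[Sto] K. Stoeckl, *Koszul operads governing props and wheeled props*, arXiv:2308.08718.

[Str] M. Strumila, PhD thesis, University of Melbourne, 2020.

[Va] B. Vallette, *Homology of generalized partition posets*, J. Pure Appl. Algebra 208 (2007).

[Ya] D. Yau, *Infinity Operads and Monoidal Categories with Group Equivariance*, arXiv:1903.03839.
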